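\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1:} {\it #2}}

\begin{document}
\title[Transition solutions of free boundary problems]{Transition solutions of nonlinear diffusion problems with free boundaries: Sharp threshold and precise position of the fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the estimates of Du, Lou and Zhou \cite{DLZ} for the solutions that separate spreading from vanishing for $u_t=u_{xx}+f(u)$ with Stefan boundaries $g(t)<x<h(t)$. For bistable $f$, we replace their bounded error in $h(t)=\lambda_0\ln t+O(1)$ by an explicit constant plus $o(1)$. For $f$ of combustion type, we remove the usual monotonicity assumption near the ignition temperature $\theta$. We prove that the threshold is still sharp, that the fronts of any two transition solutions agree up to a translation and $O(t^{-1/2})$, and we find an exact asymptotic equivalent of $h(t)-2\xi_0\sqrt t$ for every such $f\in C^1$. This difference always tends to infinity, which answers a question of Lei, Matsuzawa, Peng and Zhou \cite{LMPZ}. When $f(u)=(u-\theta)^p$ near $\theta$, $p>1$, we expand $h(t)$ up to the optimal error $O(t^{-1/2})$. The proofs use a comparison of slopes and an energy identity.
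\end{abstract}

\maketitle

\section{Introduction}

We are interested in the position of the fronts in the problem
\begin{equation}\label{p}
\left\{
\begin{array}{ll}
u_t=u_{xx}+f(u), & g(t)<x<h(t),\ t>0,\\
u=0,\quad g'(t)=-\mu u_x, & x=g(t),\ t>0,\\
u=0,\quad h'(t)=-\mu u_x, & x=h(t),\ t>0,\\
-g(0)=h(0)=h_0,\quad u(0,x)=u_0(x), & |x|\le h_0.
\end{array}\right.
\end{equation}
Here $\mu>0$, $f\in C^1([0,\infty))$, and $u_0$ lies in the class $\mathscr X(h_0)$ of $C^2$ functions on $[-h_0,h_0]$ that are positive inside and have simple zeros at $\pm h_0$. We extend $u$ by zero outside $[g(t),h(t)]$.

Let $\theta\in(0,1)$, and suppose that $f(0)=0$, $f>0$ in $(\theta,1)$, $f<0$ in $(1,\infty)$ and $f'(1)<0$. We call $f$ {\bf bistable} if moreover $f<0$ in $(0,\theta)$, $f'(0)<0$ and $\int_0^1f>0$. We say that $f$ is of {\bf combustion type} if $f=0$ in $[0,\theta]$. In \cite{DLou,DLZ} the latter definition includes the condition
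\begin{equation}\label{mon}
f\mbox{ is nondecreasing in $(\theta,\theta+\delta)$ for some }\delta>0,
\end{equation}
which also appears in the sharp threshold theorems for the Cauchy problem \cite{Z,DM}. We shall not assume it.

One says that {\it vanishing} happens if $h-g$ stays bounded and $u\to0$ uniformly, and that {\it spreading} happens if $h,-g\to\infty$ and $u\to1$ locally uniformly. {\it Transition} means that $h,-g\to\infty$ and, locally uniformly,
\[
u(t,x)\to V(x-x_0)\ \mbox{ (bistable case)},\qquad u(t,x)\to\theta\ \mbox{ (combustion case)}.
\]
Here $x_0\in[-h_0,h_0]$, and $V$ is the positive even solution of $V''+f(V)=0$, $V(\pm\infty)=0$.

\smallskip\noindent
{\bf Theorem A} (\cite{DLou}, with \cite[Theorem 1.1]{DLZ}). {\it Let $f$ be bistable, or of combustion type with \eqref{mon}, and let $u_0=\sigma\phi$ with $\phi\in\mathscr X(h_0)$. For some $\sigma^*\in(0,\infty]$, vanishing, transition and spreading happen for $\sigma<\sigma^*$, $\sigma=\sigma^*$ and $\sigma>\sigma^*$, respectively.}
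\smallskip

In the spreading case, Du, Matsuzawa and Zhou \cite{DMZ} located the front up to $o(1)$: they proved that $h(t)-c^*t$ converges, where $c^*$ is the spreading speed. Less is known for transition. Set $\lambda_0=[-f'(0)]^{-1/2}$ in the bistable case, and in the combustion case define $\xi_0,\kappa>0$ by
\[
2\xi_0e^{\xi_0^2}\int_0^{\xi_0}e^{-y^2}dy=\mu\theta,\qquad \kappa=\xi_0e^{\xi_0^2}/\mu .
\]

\noindent
{\bf Theorem B} (\cite[Theorem 1.2]{DLZ}). {\it Suppose that transition happens. If $f$ is bistable and $f'$ is H\"older continuous near $0$, then $h(t),-g(t)=\lambda_0\ln t+O(1)$. If $f$ is of combustion type and \eqref{mon} holds, then $h(t),-g(t)=2\xi_0\sqrt t\,[1+o(1)]$.}

\smallskip\noindent
{\bf Theorem C} (\cite[Theorem 1.1]{LMPZ}). {\it In the combustion case, let $f(u)=(u-\theta)^p$ in a right neighborhood of $\theta$, with $p>1$. If transition happens, then for some $c,C>0$ and all large $t$,
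\[
Ct^{\frac12-\frac1{p+1}}\ \ge\ h(t)-2\xi_0\sqrt t\ \ge\
\begin{cases}ct^{\frac12-\frac1{p-1}},&p>3,\\ -C,&p\le3.\end{cases}
\]}

The authors of \cite{DLZ} doubted that their techniques could reach the precision of \cite{DMZ}. In \cite{LMPZ} it is asked whether $h(t)-2\xi_0\sqrt t$ is bounded when $1<p\le3$. Related estimates for the porous medium equation are given in \cite{LZ,LW}, and the recent threshold theorem \cite{Zh} for that equation still assumes \eqref{mon}.

Our first result locates the bistable front up to $o(1)$, with no H\"older condition.

\begin{thm}\label{T1}
Let $f$ be bistable and suppose that transition happens. Then
\[
\lim_{t\to\infty}tV(h(t)-x_0)=\lim_{t\to\infty}tV(g(t)-x_0)=\frac{\lambda_0^2}{2\mu},
\]
and $th'(t),-tg'(t)\to\lambda_0$. Hence $h(t)-\lambda_0\ln t$ converges if and only if $A:=\lim_{x\to\infty}e^{x/\lambda_0}V(x)$ exists in $(0,\infty)$, and then
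\[
h(t)-x_0,\ x_0-g(t)=\lambda_0\ln t+\lambda_0\ln\frac{2\mu A}{\lambda_0^2}+o(1).
\]
\end{thm}

The limit $A$ does exist under the hypothesis of Theorem B; see \cite[Section 3]{DLZ}. The remaining results concern the combustion case.

\begin{thm}\label{T2}
Let $f$ be of combustion type, not necessarily satisfying \eqref{mon}.
\begin{itemize}
\item[(i)] The conclusion of Theorem A holds.
\item[(ii)] There is a function $H$, depending only on $f$ and $\mu$, such that $\sqrt t\,H'(t)\to\xi_0$ and every transition solution satisfies, for some $x_0\in[-h_0,h_0]$,
\[
h(t)-x_0,\ x_0-g(t)=H(t)+O(t^{-1/2}).
\]
\end{itemize}
\end{thm}

The error in (ii) is optimal, since a shift in time changes $h$ by this order. To describe $H$, put $G(s)=2\int_0^sf$, and define $b(t)\in(0,1-\theta]$ by
\[
G(\theta+b(t))=\min\{\kappa^2/t,\ G(1)\}.
\]
With $\psi(z)=2-2\sqrt{(1-z)_+}$, set
\[
B(t)=\int_\theta^1\frac{\kappa^2}{G(s)}\,\psi\Big(\frac{tG(s)}{\kappa^2}\Big)ds,\qquad \rho(t)=2\xi_0\sqrt t .
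\]
Let $Z$ be the solution, continuous up to the boundary, of the linear problem
\begin{equation}\label{Z}
Z_t=Z_{xx}\ \ (t>0,\ 0<x<\rho(t)),\qquad Z(t,0)=B(t),\qquad Z(t,\rho(t))=0.
\end{equation}

\begin{thm}\label{T3}
Let $f$ be of combustion type and suppose that transition happens. Then
\begin{equation}\label{second}
h(t),\ -g(t)=2\xi_0\sqrt t+\mu|Z_x(t,\rho(t))|\,[1+o(1)].
\end{equation}
For large $t$ the second term lies between two positive multiples of $t^{-1/2}\int_0^tb(\tau)d\tau$, and it tends to $+\infty$. If $b(\lambda t)/b(t)\to\lambda^{-\alpha}$ for every $\lambda>0$, then
\begin{equation}\label{regular}
h(t),\ -g(t)=2\xi_0\sqrt t+K_\alpha\sqrt t\,b(t)\,[1+o(1)],
\end{equation}
where, with ${}_1F_1$ denoting Kummer's function,
\[
K_\alpha=\frac{\mu\sqrt\pi\,\Gamma(1+\alpha)}{2\xi_0(1-\alpha)\,\Gamma(\frac12+\alpha)\ {}_1F_1(2-\alpha;\frac32;\xi_0^2)} .
\]
\end{thm}

For example, if $f(u)=e^{-1/(u-\theta)}$ near $\theta$, the second term is $K_0\sqrt t/\ln t$. For power nonlinearities we obtain all the terms above the error of Theorem \ref{T2}.

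\begin{thm}\label{T4}
Let $f$ be of combustion type, with $f(\theta+v)=v^pa(v)$ for $0\le v\le\delta$, where $p>1$, $a\in C^\infty([0,\delta])$ and $a(0)>0$. Put $\alpha=1/(p+1)$. There are constants $c_j$ and $c_*$, depending only on $f$ and $\mu$, such that every transition solution satisfies
\begin{equation}\label{exp}
h(t)-x_0,\ x_0-g(t)=\sum_{0\le j<p+1}c_j\,t^{\frac12-j\alpha}+c_*\frac{\ln t}{\sqrt t}+O(t^{-1/2}).
\end{equation}
Here $c_0=2\xi_0$, $c_1=K_\alpha\big[\frac{(p+1)\kappa^2}{2a(0)}\big]^\alpha>0$, and $c_*=0$ if $p$ is not an integer.
\end{thm}

Thus the upper exponent in Theorem C is the true one for all $p>1$. We keep the hypothesis $f\in C^1$ of \cite{DLZ} throughout. The Lipschitz case $p=1$, in which \cite{LMPZ} shows that $h(t)-2\xi_0\sqrt t$ is bounded, is not treated here.

We use the comparison principles \cite[Lemmas 2.1 and 2.2]{DLou} and standard parabolic theory \cite{L}. We also use two facts, valid for bounded solutions whenever $f\in C^1$ and $f(0)=0$ (\cite[Lemmas 2.6, 2.8 and Theorem 1.1]{DLou}).
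\begin{itemize}
\item[(F1)] For $t>0$ we have $0<h',-g'\le C$, $|g+h|<2h_0$, $u_x>0$ on $[g(t),-h_0]$, and $u_x<0$ on $[h_0,h(t)]$.
\item[(F2)] Either vanishing happens, or $h,-g\to\infty$. In the latter case $u$ approaches, locally uniformly, a constant steady state or the set of translates of a nonconstant positive steady state on $\R$.
\end{itemize}

Several of our tools come from earlier work. We regard $|u_x|$ as a function of $(t,u)$, following Fife and McLeod \cite{FM}. Two transition solutions were compared, with error $O(1)$, in \cite[Lemma 4.1]{DLZ}. Parabolic rescaling was used to prove sharpness of thresholds in \cite{Z,DM}, and the link between the sign of the energy and propagation is central in \cite{MZ}. The time integration in Section 4 is the Baiocchi--Duvaut transformation. The main new ingredient is the identity \eqref{id}, which couples the energy in $\{u>\theta\}$ to a relative entropy in $\{u<\theta\}$. It yields the law $tG(\max u(t,\cdot))\to\kappa^2$, and this law takes the place of \eqref{mon}.

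Theorems \ref{T1}--\ref{T4} are proved in Sections 2--5, respectively. Section 2 is independent of the others, while Sections 4 and 5 rely on Section 3.

\section{Position of the Free Boundary in the Bistable Case}

\begin{proof}[Proof of Theorem \ref{T1}]
By symmetry it is enough to treat $h$. Translate so that $x_0=0$, and put $k=1/\lambda_0$ and $\eta(t)=V(h(t))$. From $V'^2=-2\int_0^Vf$ we get $V'/V\to-k$ as $x\to\infty$. By (F1), $u\to V$ uniformly on $\R$. As $h'$ is bounded, boundary $L^p$ estimates for $u(t,h(t)-y)$ give $h'\to0$. Hence $\eta'/\eta\to0$.

\step{1}{Bounds for the tail.}
Choose $\delta\in(0,1)$ with $f'\le-k^2/2$ on $[0,\delta]$, and $R>1$ with $V(R-1)<\delta$. Given $\epsilon\in(0,1)$, take $T$ so large that for $t\ge T$ we have $u\le\delta$ on $[R,\infty)$ and
\[
V(R+\epsilon)\le u(t,R)\le V(R-\epsilon),\qquad \eta'\ge-k^2\eta/2 .
\]
In $R<x<h(t)$, the functions $u-V(\cdot\pm\epsilon)$ solve equations $w_t=w_{xx}+c(t,x)w$ with $c\le-k^2/2$. The maximum principle gives there
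\begin{equation}\label{tail}
V(x+\epsilon)-\eta(t)-e^{-k^2(t-T)/2}\le u(t,x)\le V(x-\epsilon)+e^{-k^2(t-T)/2}.
\end{equation}
Since $\eta'/\eta\to0$, the exponential terms are $o(\eta(t))$.

\step{2}{The profile at the front.}
Let $t_n\to\infty$ and
\[
w_n(t,y)=u(t_n+t,h(t_n+t)-y)/\eta(t_n).
\]
Then $\partial_tw_n=\partial_y^2w_n-h'\partial_yw_n+(f(u)/u)w_n$ and $w_n(t,0)=0$. By \eqref{tail} the $w_n$ are locally bounded in $\R\times[0,\infty)$. So along a subsequence $w_n\to w$ and $\partial_yw_n\to w_y$ locally uniformly there, with $w_t=w_{yy}-k^2w$. As $\epsilon$ is arbitrary in \eqref{tail}, we have $e^{ky}-1\le w\le e^{ky}$.

Thus $w-2\sinh ky$ solves the same equation for all $t\in\R$, vanishes at $y=0$, and has modulus at most $1$. By the maximum principle its modulus is at most $e^{-k^2(t-t')}$ for every $t'<t$. Hence $w=2\sinh ky$, and it follows that $h'(t)/\eta(t)\to2\mu k$. Therefore
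\[
\Big(\frac1\eta\Big)'=-\frac{V'(h)}{V(h)}\,\frac{h'}{\eta}\to2\mu k^2 .
\]
This gives $t\eta(t)\to\lambda_0^2/(2\mu)$ and $th'(t)\to\lambda_0$. The last assertion follows on taking logarithms, because $h$ is continuous and tends to infinity.
\end{proof}

\section{Slope Comparison and Sharp Transition in the Combustion Case}

From now on $f$ is of combustion type. Unless stated otherwise, $(u,g,h)$ is a transition solution and $M(t)=\max u(t,\cdot)$. By (F1), $M(t)\to\theta$. For any solution,
\begin{equation}\label{mass}
\frac d{dt}\Big(\int u\,dx+\frac{h-g}\mu\Big)=\int f(u)\,dx .
\end{equation}
If $M\le\theta$ at some time, this persists, and \eqref{mass} keeps $h-g$ bounded. So a transition solution has $M(t)>\theta$ for all $t$.

\subsection{Comparison of slopes}

\begin{lem}\label{peak}
There is $t_0>0$ such that, for $t\ge t_0$, $M(t)<1$ and $u_x(t,\cdot)$ has exactly one zero $\gamma(t)$ in $[g(t),h(t)]$. This zero is simple and depends continuously on $t$.
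\end{lem}

\begin{proof}
The function $w=u_x$ solves $w_t=w_{xx}+f'(u)w$, and its zeros lie in $(-h_0,h_0)$. By \cite{A}, their number is finite, nonincreasing, and drops whenever a multiple zero occurs. So for large $t$ they are simple and form continuous curves $x_1(t)<\dots<x_n(t)$, with $n$ odd.

Suppose $n\ge3$. The local minimum value $u(t,x_2(t))$ has derivative $u_{xx}+f(u)>0$ and tends to $\theta$, so it is less than $\theta$. Put $\delta=\frac12(\pi/4h_0)^2$. For large $t$ we have $|f'(u)|\le\delta$, and comparison with $Ce^{-\delta t}\cos(\pi x/4h_0)$ gives $|u_x|\le Ce^{-\delta t}$ on $[x_1(t),x_n(t)]$. Hence $M-\theta$, and so $\max f(u)$, decays exponentially. By \eqref{mass} and Gronwall's inequality $h-g$ is bounded, a contradiction.
\end{proof}

For $t\ge t_0$ and $0\le s\le M(t)$, let $-X_-(t,s)\le X_+(t,s)$ be the points of $[g(t),h(t)]$ where $u=s$. The {\it slopes} $q_\pm(t,s)$ are the values of $|u_x|$ at these points. On either side, $u_{xx}=qq_s$ and
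\begin{equation}\label{X}
X_s=-1/q,\qquad X_t=u_t/q=q_s+f(s)/q .
\end{equation}
Together with the Stefan condition this gives
\begin{equation}\label{q}
(-1/q)_t=(q_s+f/q)_s,\qquad q_s(t,0)=\mu q(t,0).
\end{equation}
The equation can also be written $q_t=q^2q_{ss}-fq_s+f'q$.

An {\it upper solution} of \eqref{q} with continuous height $M(t)$ is a continuous function $q$ on $0\le s\le M(t)$ with the following properties. For $s<M(t)$, it is positive and $q_s$ is continuous. It is smooth near $s=0$, with $q_s(t,0)\le\mu q(t,0)$. Finally, $(-1/q)_t\ge(q_s+f/q)_s$ in distributions. A {\it lower solution} satisfies the last two inequalities reversed. The slopes of $u$ are both, since near the fronts \eqref{p} is the classical Stefan problem, whose solutions are smooth.

\begin{lem}\label{comp}
Let $q_1$ be a lower and $q_2$ an upper solution on $[t_1,t_2]$, with heights $M_1<M_2$ on $[t_1,t_2)$ and $q_1(t,M_1(t))=0$. If $q_1<q_2$ on $[0,M_1(t_1)]$ at $t=t_1$, then $q_1<q_2$ for $t_1\le t\le t_2$, $0\le s<M_1(t)$.
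\end{lem}

\begin{proof}
For $t<t_2$ no contact is possible at $s=M_1(t)$. Below this level, $w=1/q_1-1/q_2$ satisfies
\[
w_t\ge\big(q_1q_2w_s+[(q_1q_2)_s-f]\,w\big)_s ,
\]
which is locally uniformly parabolic with locally bounded coefficients. The strong maximum principle excludes a first contact with $0<s<M_1(t)$. At a first contact with $s=0$, Hopf's lemma gives $(q_2-q_1)_s>0$, contrary to the boundary conditions.
\end{proof}

For two single-peaked profiles $v_1,v_2$ with heights $M_1,M_2$, we write $v_1\prec v_2$ if $M_1<M_2$ and $q_{1,\pm}<q_{2,\pm}$ on $[0,M_1]$. Suppose more generally that $M_1\le M_2$ and $q_{1,\pm}<q_{2,\pm}$ on $[0,M_1)$. Integrating $X_s=-1/q$ from the top or from the bottom, we see:
\begin{itemize}
\item[(O1)] if $M_1=M_2$, then a translate of $v_2$ lies below $v_1$;
\item[(O2)] if the support of $v_2$ is at least as long as that of $v_1$, then a translate of $v_1$ lies below $v_2$.
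\end{itemize}
In neither case do the two profiles coincide.

\begin{lem}\label{flat}
We have $\|u_x(t,\cdot)\|_\infty\to0$. Moreover, there is $T_0$ such that $u(t+T,\cdot)\prec u(t,\cdot)$ for all $t\ge t_0$ and $T\ge T_0$.
\end{lem}

\begin{proof}
Given $\epsilon>0$, choose $\bar M\in(\theta,1)$ with $|f|,|f'|\le\epsilon$ on $[0,\bar M]$. If $k>0$ solves $k'=-2k^3+3\epsilon k$, then $k(t)(2-s^2)$ is an upper solution of height $\bar M$. Start it with a large value of $k$, at a time after which $M<\bar M$. Lemma \ref{comp} gives $\limsup\|u_x\|_\infty^2\le6\epsilon$, and the first assertion follows.

The slopes $q_\pm(t_0,\cdot)$ have a positive lower bound on $[0,(\theta+M(t_0))/2]$. Hence $u(t_0+T,\cdot)\prec u(t_0,\cdot)$ for all large $T$. By Lemma \ref{comp} this relation persists, unless $M(t^*+T)=M(t^*)$ at some first time $t^*$. In that case (O1) puts a translate of $u(t^*,\cdot)$ below $u(t^*+T,\cdot)$. The comparison principle then gives $M(t^*+nT)\ge M(t^*)>\theta$ for all $n\ge1$, which is impossible.
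\end{proof}

\begin{lem}\label{rough}
$G(M(t))\le C/t$ for large $t$.
\end{lem}

\begin{proof}
Fix a large $t$ and put $\beta=G(M(t))$. Let $s_0$ maximize $G(s)-\beta s$ over $[0,M(t)]$. The maximum is positive because $M(t)<1$, so $s_0>\theta$. Also $G(s_0)-G(s)\ge\beta(s_0-s)$ on $[0,s_0]$, and so $f(s_0)\ge\beta/2$. Let
\[
W''+f(W)=\beta/4,\qquad W(0)=s_0,\quad W'(0)=0 .
\]
Then $W''(0)<0$, and as long as $W\ge0$,
\[
\tfrac\beta2(s_0-W)\le W'^2=G(s_0)-G(W)-\tfrac\beta2(s_0-W)\le\beta .
\]
So the even function $W$ decreases to $0$ at some $L\le3/\sqrt\beta$. With $c=\min\{1/4,\mu\sqrt{\theta/2}\}\sqrt\beta$, we have
\[
W''+cW'+f(W)\ge0\ \mbox{ on }[-L,L],\qquad c<\mu|W'(L)| .
\]

For $\tau\ge t_0$, compare $u(\tau,x)$ with $W(x+h_0+L-c(\tau-t_0))$ on the set where $x\ge\gamma(\tau)$ and the argument of $W$ is in $[-L,L]$. This set is empty at $\tau=t_0$. The last two inequalities exclude a first contact in its interior or at the front, and at the rear end $W=0<u$. For $\tau\le t-T_0$ there is no contact at $x=\gamma(\tau)$, since $M(\tau)>M(t)\ge s_0$ by Lemma \ref{flat}.

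If $c(t-T_0-t_0)\ge2h_0+2L$, the whole wave lies in $x\ge h_0>\gamma(\tau)$ for $\tau\ge t-T_0$. Then contact never occurs, and $M\ge s_0>\theta$ for all large times, which is false. Hence $c(t-T_0-t_0)<2h_0+6/\sqrt\beta$. As $\beta\le G(1)$, this gives $\beta t\le C$.
\end{proof}

\subsection{An energy identity}

The self-similar solution of the Stefan problem with value $\theta$ at $x=0$ is
\[
\Phi(t,x)=\theta-2\kappa\int_0^{x/(2\sqrt t)}e^{-y^2}dy,\qquad 0\le x\le\rho(t).
\]
Its slope has the form $Q(s)/\sqrt t$, where $Q$ is smooth and positive on $[0,\theta]$ and
\[
2QQ''=-1,\qquad Q'(0)=\mu Q(0)=\xi_0,\qquad Q(\theta)=\kappa,\qquad Q'(\theta)=0 .
\]
Put $\ell_\pm(t)=X_\pm(t,\theta)$, and $r_\pm=\sqrt t\,q_\pm/Q$ for $0\le s\le\theta$. By \eqref{X} and \eqref{q},
\begin{equation}\label{r}
tr_t=r^2(Q^2r_s)_s+\tfrac12(r-r^3),\qquad r_s(t,0)=0,\qquad \kappa r_s(t,\theta)=\sqrt t\,\ell'(t).
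\end{equation}
Define
\[
\mathcal H=\sum_\pm\int_0^\theta\frac{(r_\pm-1)^2}{r_\pm}ds,\qquad
\mathcal D=\sum_\pm\int_0^\theta\Big[2Q^2r_\pm(\partial_sr_\pm)^2+\frac{(r_\pm^2-1)^2}{2r_\pm}\Big]ds .
\]
Multiplying \eqref{r} by $1-r^{-2}$ and integrating by parts, we obtain
\[
\kappa(t\mathcal H'+\mathcal D)=t^{3/2}\sum_\pm\big(q_\pm(t,\theta)^2-\kappa^2/t\big)\ell_\pm' .
\]

The set $\Omega(t)=\{u>\theta\}$ is the interval $(-\ell_-,\ell_+)$. Let $D(t)$ be its length, and set
\[
\Lambda=\int_\Omega\Big(u_x^2-G(u)+\frac{\kappa^2}t\Big)dx,\qquad I=\int_\Omega u_x^2\,dx,\qquad J=\int_\Omega u_t^2\,dx .
\]
Since $u_t=q_\pm\ell_\pm'$ at the end points of $\Omega$,
\[
\Lambda'=-2J-\kappa^2t^{-2}D-\sum_\pm\big(q_\pm(t,\theta)^2-\kappa^2/t\big)\ell_\pm' .
\]
Both computations are legitimate, because $u\in C^{1,2}$ and $u_{xt},u_{xxx}\in L^2_{loc}$. The boundary terms cancel, and we arrive at
\begin{equation}\label{id}
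\Lambda'+2J+\kappa^2t^{-2}D+\kappa t^{-3/2}(t\mathcal H'+\mathcal D)=0 .
\end{equation}

\begin{prop}\label{law}
Let $E=u_x^2+G(u)$. As $t\to\infty$,
\begin{equation}\label{conv}
\max_{[0,\theta]}|r_\pm-1|\to0,\qquad \sup_{\Omega(t)}|tE-\kappa^2|\to0 .
\end{equation}
In particular,
\begin{equation}\label{lead}
tG(M(t))\to\kappa^2,\qquad \sqrt t\,h'(t),\ -\sqrt t\,g'(t)\to\xi_0,\qquad \ell_\pm(t)=o(\sqrt t).
\end{equation}
\end{prop}

\begin{proof}
\step{1}{A bound for $I$.}
Since $E_x=2u_xu_t$, the oscillation of $E$ over $\Omega$ is at most $2\sqrt{IJ}$. At the peak $E=G(M)$. With $m=M-\theta\to0$, Lemma \ref{rough} and Young's inequality give
\begin{align*}
I=\sum_\pm\int_\theta^Mq_\pm\,ds&\le Cmt^{-1/2}+C(m^2t^{-1/2})^{1/2}I^{1/4}(tJ)^{1/4}\\
&\le\tfrac12I+\tfrac12tJ+o(t^{-1/2}).
\end{align*}
Thus
\begin{equation}\label{I}
I\le tJ+o(t^{-1/2}).
\end{equation}

\step{2}{Decay of the energy.}
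Let $\mathcal F=\Lambda+\kappa t^{-1/2}\mathcal H$. By \eqref{id},
\[
-\mathcal F'=2J+\kappa^2t^{-2}D+\kappa t^{-3/2}(\mathcal D+\mathcal H/2)\ge0 .
\]
Lemma \ref{flat} gives $D\le h-g=o(t)$, so $\mathcal F\ge-DG(M)\to0$ by Lemma \ref{rough}. Being nonincreasing, $\mathcal F$ is nonnegative. Using $\mathcal D\ge\mathcal H/2$, $\Lambda\le I+\kappa^2D/t$ and \eqref{I}, we find
\[
(t\mathcal F)'\le I-2tJ\le o(t^{-1/2}).
\]
Hence $\mathcal F=o(t^{-1/2})$, and therefore
\[
\int_t^\infty\big(J+\tau^{-3/2}\mathcal D\big)d\tau=o(t^{-1/2}).
\]

\step{3}{Convergence.}
By Step 2 there is a sequence $t_n\nearrow\infty$, with $t_{n+1}/t_n\to1$, along which $t^{3/2}J+\mathcal D\to0$. Along it, $\partial_s(r_\pm^{3/2})\to0$ in $L^2$ and $\int(r_\pm^2-1)^2/r_\pm\to0$, so $r_\pm\to1$ uniformly. By \eqref{I} we also have $\sqrt{IJ}=o(1/t)$ along it. Since $tE=\kappa^2r_\pm^2$ at the end points of $\Omega$, \eqref{conv} holds along $\{t_n\}$.

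For general $t$, choose $t'\le t-T_0$ and $t''\ge t+T_0$ in the sequence with $t'/t,t''/t\to1$. By Lemma \ref{flat}, $q_\pm(t,s)\le q_\pm(t',s)$ for $s\le M(t)$, and $q_\pm(t,s)\ge q_\pm(t'',s)$ for $s\le M(t'')$. At levels above $M(t'')$ we have $E\ge G(M(t''))$. This proves \eqref{conv}.

Finally, \eqref{lead} follows from $h'=\mu q_+(t,0)$, $h-\ell_+=\int_0^\theta ds/q_+$, $\int_0^\theta ds/Q=2\xi_0$, and the analogous formulas for $g$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\begin{lem}\label{order}
Let $u_1,u_2$ be transition solutions. If $u_1(t_1,\cdot)\le u_2(t_2,\cdot+y)$ for some $t_1,t_2\ge0$ and $y\in\R$, then these two profiles are equal.
\end{lem}

\begin{proof}
Suppose not. By the strong maximum principle and Hopf's lemma, the solutions and their fronts are strictly ordered at all later times. After translations in $t$ and $x$, we may assume that $u_1<1$ for $t\ge0$ and that $u_1(0,\cdot)<u_2(0,\cdot)$ on the closed support of $u_1(0,\cdot)$. Then $u_1(0,\lambda x)\le u_2(0,x)$ for some $\lambda\in(0,1)$.

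The function $u_1(\lambda^2t,\lambda x)$ satisfies the Stefan conditions and the equation with reaction term $\lambda^2f\le f$. So it is a lower solution of \eqref{p}, and $M_1(\lambda^2t)\le M_2(t)$. By \eqref{lead} this gives $\kappa^2/\lambda^2\le\kappa^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Every solution has $\limsup M(t)\le1$. Steady states on $\R$ with values in $[0,1]$ are concave, hence constant. By (F2), a solution that does not vanish thus tends to a constant in $[0,\theta]\cup\{1\}$. Constants below $\theta$ are excluded by (F1) and \eqref{mass}. So vanishing, transition or spreading happens.

Fix an even solution $v$ of $v''+f(v)=0$ with $v(0)\in(\theta,1)$, and let $\pm L$ be its first zeros. Vanishing happens exactly when $M(t)<\theta$ for some $t$. Spreading happens exactly when $u(t,\cdot)>v$ on $[-L,L]$ for some $t$. By continuous dependence and comparison, the corresponding sets of $\sigma$ are $(0,\sigma_*)$ and $(\sigma^*,\infty)$, where $0<\sigma_*\le\sigma^*\le\infty$. Lemma \ref{order} gives $\sigma_*=\sigma^*$.

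(ii) If $\phi$ is even and $h_0>L$, then $\sigma^*<\infty$. So an even transition solution exists. Fix one, and let $\pm H(t)$ be its fronts. By \eqref{lead}, $\sqrt t\,H'\to\xi_0$.

Let $u_1,u_2$ be any transition solutions, with a common $t_0$. As in Lemma \ref{flat}, $u_1(t+T,\cdot)\prec u_2(t,\cdot)$ at $t=t_0$ if $T$ is large. By Lemma \ref{comp}, (O1) and Lemma \ref{order}, this holds for all $t\ge t_0$. By (O2) and Lemma \ref{order}, the support of $u_2(t,\cdot)$ is shorter than that of $u_1(t+T,\cdot)$. Apply this to $u$ and the even solution, in both orders. For some $T$ and all large $t$ we get
\begin{gather*}
H'(t+T)<h'(t),\ -g'(t)<H'(t-T),\\
2H(t-T)<h(t)-g(t)<2H(t+T).
\end{gather*}
Thus $h(t)-H(t+T)$ increases and $h(t)-H(t-T)$ decreases, while their difference is $O(t^{-1/2})$. So they have a common finite limit $x_+$, and $h=x_++H+O(t^{-1/2})$. Likewise $g=x_--H+O(t^{-1/2})$. The bounds for $h-g$ force $x_+=x_-=:x_0$, and $|x_0|\le h_0$ by (F1).
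\end{proof}

\section{The Second Term in the Combustion Case}

This section proves Theorem \ref{T3}. Here and in Section 5, $u$ is an even transition solution, which suffices by Theorem \ref{T2}. We shift time so that Lemma \ref{peak} holds for all $t\ge0$, and we drop the subscripts $\pm$. Put
\[
N(t)=\int_0^tb(\tau)d\tau=\int_\theta^1\min\{t,\kappa^2/G(s)\}\,ds .
\]
The function $b$ decreases to $0$, and $\sqrt t\,b(t)\to\infty$ because $f'(\theta)=0$. So $N$ is concave, $N=o(t)$ and $N/\sqrt t\to\infty$. From $\min\{z,1\}\le\psi(z)\le2\min\{z,1\}$ we get, for $\lambda\ge1$,
\begin{equation}\label{BN}
N\le B\le2N,\qquad B(t)\le B(\lambda t)\le\omega(\lambda)B(t).
\end{equation}
Here $\omega(\lambda):=\sup_{z>0}\psi(\lambda z)/\psi(z)\le2\lambda$, and $\omega(\lambda)\to1$ as $\lambda\to1$.

\subsection{The mean width of the reaction zone}

\begin{prop}\label{width}
Let $Y(t)=\kappa\int_0^t\ell(\tau)\tau^{-1/2}d\tau$. Then $Y(t)/B(t)\to1$.
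\end{prop}

\begin{proof}
\step{1}{The lower bound.}
For $\epsilon\in(0,1)$ let
\[
\psi_\epsilon(z)=\int_0^{\min\{z,1-\epsilon\}}(1+\epsilon-y)^{-1/2}dy .
\]
By \eqref{conv}, for large $t$ we have $q^2\le(1+\epsilon)\kappa^2/t-G(s)$ on $[\theta,M]$, and $G(M)\ge(1-\epsilon)\kappa^2/t$. Hence
\[
Y'(t)=\frac\kappa{\sqrt t}\int_\theta^M\frac{ds}q\ge\int_\theta^1\psi_\epsilon'\Big(\frac{tG(s)}{\kappa^2}\Big)ds .
\]
Integration in $t$ gives $Y\ge\inf_{z>0}(\psi_\epsilon/\psi)\,B-C_\epsilon$. The infimum tends to $1$ as $\epsilon\to0$, and $B\to\infty$. So $\liminf Y/B\ge1$.

\step{2}{The upper bound.}
Since $r\to1$, we have $\mathcal D\ge\mathcal H$ for large $t$. As $D=2\ell$, \eqref{id} yields
\begin{equation}\label{Yp}
2\kappa Y'\le-t^{3/2}\Lambda'-\kappa(t\mathcal H)' .
\end{equation}
Let $\mathcal A(t)=\int_\theta^1(\kappa^2/t-G(s))_+^{1/2}ds$. By Fubini's theorem, $\mathcal A$ and $B$ are locally absolutely continuous, and $-2t^{3/2}\mathcal A'=\kappa B'$.

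Extend $q$ by zero for $s>M$. By \eqref{conv}, $q-(\kappa^2/t-G)_+^{1/2}=o(t^{-1/2})$ uniformly on $[\theta,1]$, and for large $t$ both terms vanish when $s>\theta+b(t/2)$. Since $\Lambda=2I+\int_\Omega(\kappa^2/t-E)dx$, it follows that
\[
\Lambda=4\mathcal A+e,\qquad \sqrt t\,|e(t)|\le o(1)\,[\,b(t/2)+Y'(t)\,].
\]
Integrate \eqref{Yp} from a fixed large time $t_1$, and use $\mathcal H\ge0$:
\[
2\kappa Y(t)\le C+2\kappa B(t)-t^{3/2}e(t)+\tfrac32\int_{t_1}^t\sqrt\tau\,e(\tau)\,d\tau .
\]
Now $tb(t/2)\le\int_0^tb(\tau/2)d\tau\le2B(t)$, so $Y\le B+o(1)(B+Y+tY')$. Thus for each $\epsilon\in(0,1/2)$ and all large $t$,
\[
Y-\epsilon tY'\le(1+\epsilon)B .
\]
By \eqref{lead}, $Y=o(t)$. Multiplying by $t^{-1-1/\epsilon}$ and integrating over $(t,\infty)$, we obtain
\[
Y(t)\le(1+\epsilon)\int_0^\infty B(e^{\epsilon y}t)e^{-y}dy\le(1+\epsilon)B(t)\int_0^\infty\omega(e^{\epsilon y})e^{-y}dy .
\]
The last integral tends to $1$ as $\epsilon\to0$, by dominated convergence.
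\end{proof}

\subsection{Proof of Theorem \ref{T3}}
We show that the reaction zone acts on the front through the boundary value in \eqref{Z}.

\step{1}{Integration in time.}
Extend $\Phi$ by zero for $x>\rho(t)$. Since $u(t,0)>\theta$ and $f(u)\ge0$, comparison on $x\ge0$ gives $u\ge\Phi$ and $d(t):=h(t)-\rho(t)>0$. For $x\ge0$ define the nonnegative functions
\[
w=\min\{u,\theta\}-\Phi,\qquad \chi=w+\mu^{-1}{\bf 1}_{\{\rho(t)<x<h(t)\}},\qquad U=\int_0^tw(\tau,x)\,d\tau .
\]
By the Stefan conditions, $\chi_t-w_{xx}=q(t,\theta)\delta_{\ell(t)}$ in distributions on $x>0$. Hence
\begin{equation}\label{U}
U_{xx}=\chi(t,\cdot)-\nu_t,\qquad \nu_t:=\chi(0,x)\,dx+\int_0^tq(\tau,\theta)\delta_{\ell(\tau)}\,d\tau .
\end{equation}
Moreover $U(t,0)=0$, and $U=0$ for $x\ge h(t)$. The measure $\nu_t$ is supported in $[0,\bar\ell(t)]$, where $\bar\ell(t)=h(0)+\max_{[0,t]}\ell=o(\sqrt t)$. In particular $U_t=U_{xx}$ for $\bar\ell(t)<x<\rho(t)$.

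Take first moments in \eqref{U}. By \eqref{conv} and Proposition \ref{width},
\[
\tilde B(t):=\int y\,d\nu_t(y)=\int y\chi(t,y)\,dy=B(t)[1+o(1)] .
\]
The function $\tilde B$ is increasing, and $d\le\mu\tilde B/\rho=O(N/\sqrt t)$. From \eqref{U} we also get
\[
U(t,x)=\int\min\{x,y\}\,\big(d\nu_t(y)-\chi(t,y)\,dy\big).
\]
Thus $U\le\tilde B$ everywhere, and $\tilde B-U\le x\int\chi\,dy$ for $x\ge\bar\ell(t)$. Since
\[
\int_0^t\!\!\int\chi\,dy\,d\tau=\int U(t,y)\,dy+\frac1\mu\int_0^td(\tau)\,d\tau\le C\sqrt t\,N(t),
\]
we obtain, for large $t$,
\begin{equation}\label{left}
\int_0^t\big[\tilde B(\tau)-U(\tau,x)\big]d\tau\le Cx\sqrt t\,N(t)\qquad(x\ge\bar\ell(t)).
\end{equation}

On $[\rho,h]$ we have $w=u\le Cd/\sqrt t=o(1)$, by \eqref{conv}. So \eqref{U} gives
\begin{equation}\label{right}
-\mu U_x(t,\rho(t))=d(t)[1+o(1)],\qquad U(t,\rho(t))=O(d^2)=o(N),
\end{equation}
and $\frac d{dt}U(t,\rho(t))=w+\rho'U_x=O(N/t)$.

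\step{2}{Rescaling.}
Let $t_n\to\infty$. For $0<t\le1$ put $B_n(t)=B(t_nt)/N(t_n)$ and
\[
U_n(t,x)=U(t_nt,\sqrt{t_n}\,x)/N(t_n),\qquad Z_n(t,x)=Z(t_nt,\sqrt{t_n}\,x)/N(t_n).
\]
By \eqref{BN} and the concavity of $N$, we have $t\le B_n(t)\le2$, and the $B_n$ are locally equicontinuous on $(0,1]$. The functions $U_n$ and $Z_n$ are uniformly bounded. Along a subsequence, $B_n\to B_\infty$, $U_n\to U_\infty$ and $Z_n\to Z_\infty$, where $U_\infty$ and $Z_\infty$ solve the heat equation in $\{0<t\le1,\ 0<x<\rho(t)\}$.

Locally in $(0,1]$, the values of $U_n$ on $x=\rho(t)$ are uniformly Lipschitz and tend to zero. By boundary $L^p$ estimates, $U_n$, $Z_n$ and their $x$-derivatives therefore converge up to this curve, and both limits vanish on it.

By the usual barriers, $Z_\infty$ takes the value $B_\infty$ continuously at $x=0$. So does $U_\infty$. Indeed, it is nondecreasing in $t$, and \eqref{left} gives, for $0<\delta<t$ and small $x$,
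\[
B_\infty(t-\delta)-Cx/\delta\le U_\infty(t,x)\le B_\infty(t).
\]
Thus $U_\infty-Z_\infty$ is bounded and has zero lateral values. The caloric function $t^{-1/2}e^{-x^2/4t}$ tends to infinity uniformly on $[0,\rho(t)]$ as $t\to0$. Comparison with its small multiples shows that $U_\infty=Z_\infty$. By Hopf's lemma, $\partial_xZ_\infty(1,\rho(1))<0$.

In view of \eqref{right}, the quantities $\sqrt t\,d(t)/N(t)$ and $\mu\sqrt t\,|Z_x(t,\rho(t))|/N(t)$ have the same finite positive limit along the subsequence. As $\{t_n\}$ was arbitrary, this proves \eqref{second} and the two-sided bound. The shift $x_0$ is absorbed in the error, because $N/\sqrt t\to\infty$.

\step{3}{The regularly varying case.}
Since $b\to0$ and $\sqrt t\,b\to\infty$, we have $0\le\alpha\le1/2$. Let $k(z)=\psi(z)/z$. The set of $s\in(\theta,1)$ with $tG(s)/\kappa^2<z$ has measure $b(t/z)$. Hence
\begin{align*}
\frac{B(t)}{tb(t)}=-\int_0^\infty k'(z)\frac{b(t/z)}{b(t)}\,dz\ \to\ &-\int_0^\infty k'(z)z^\alpha dz\\
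&=\frac{\sqrt\pi\,\Gamma(1+\alpha)}{(1-\alpha)\Gamma(\frac12+\alpha)} .
\end{align*}
The convergence is dominated, by Potter's bound $b(t/z)/b(t)\le C\max\{1,z^{3/4}\}$ \cite[Theorem 1.5.6]{BGT}. So $B_\infty(t)=B_\infty(1)t^{1-\alpha}$. By the uniqueness shown in Step 2, $Z_\infty=B_\infty(t)\,\zeta(x/(2\sqrt t))$, where
\[
\zeta''+2\xi\zeta'=4(1-\alpha)\zeta,\qquad \zeta(0)=1,\quad\zeta(\xi_0)=0 .
\]
The solution of this equation with $\zeta_1(0)=0$, $\zeta_1'(0)=1$ is $\zeta_1=\xi e^{-\xi^2}{}_1F_1(2-\alpha;\frac32;\xi^2)$. The Wronskian identity $e^{\xi^2}(\zeta\zeta_1'-\zeta'\zeta_1)=1$ gives $-\zeta'(\xi_0)=e^{-\xi_0^2}/\zeta_1(\xi_0)$. Therefore
\[
d(t)=\frac{\mu B(t)\,[1+o(1)]}{2\xi_0\sqrt t\ {}_1F_1(2-\alpha;\frac32;\xi_0^2)},
\]
which is \eqref{regular}. \qed

\section{Expansion of the Free Boundary for Power Nonlinearities}

Let $f$ be as in Theorem \ref{T4}. We first construct an accurate approximate solution. We then trap the slope of $u$ between the slopes of two of its modifications.

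\subsection{An approximate solution}

Consider an even single-peaked function $\tilde u(t,x)$, with height $\tilde M$, fronts $\pm\tilde h$, level points $\pm\tilde X$ and slope $\tilde q$. Put $S=\tilde q^2$, and regard $R=\tilde u_t-\tilde u_{xx}-f(\tilde u)$ as a function of $(t,s)$. Then $R/\tilde q=\tilde X_t-\tilde q_s-f/\tilde q$. Differentiation in $s$ gives
\begin{equation}\label{NS}
\mathcal N[S]:=S_t-SS_{ss}+\tfrac12S_s^2+fS_s-2f'S=2\tilde q^3(R/\tilde q)_s=2SR_s-S_sR .
\end{equation}
The differential inequality for an upper solution of \eqref{q} is $\mathcal N[q^2]\ge0$.

\begin{lem}\label{approx}
There is such a function $\tilde u$, of class $C^{1,2}$ on its support, with the following properties for all large $t$.
\begin{itemize}
\item[(i)] $S$ is $C^1$, smooth for $s\le\theta$, and $C^2$ in $s$ for $s\ge\theta$. Moreover $\tilde q_s(t,0)=\mu\tilde q(t,0)$, and $|R|+|R_s|\le t^{-7}$ for $s\ne\theta$.
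\item[(ii)] $S_t\le-ct^{-2}$ and $S+S_s^2+|SS_{ss}|\le C/t$. Also $S\ge c/t$ for $s\le\theta$, and $tG(\tilde M)\to\kappa^2$.
\item[(iii)] $\lambda^2\tilde u_t+f(\tilde u)\ge t^{-2}$ on the support, whenever $1/2\le\lambda^2\le2$.
\item[(iv)] $\tilde h$ has an expansion of the form \eqref{exp}, with $c_*=0$ if $p$ is not an integer.
\end{itemize}
\end{lem}

\begin{proof}
\step{1}{Equations on fixed intervals.}
Let $\tau=\ln t$ and $\epsilon=t^{-\alpha}$. We take $\tilde M=\theta+m(\tau)$ and
\[
\sqrt t\,\tilde q=\begin{cases}Q(s)\,r(\tau,s),&0\le s\le\theta,\\ \sqrt{(1-z)\Sigma(\tau,z)},&s=\theta+mz,\ 0\le z\le1,\end{cases}
\]
with $r,\Sigma>0$. The function $\tilde u$ is then determined by $\tilde X=\int_s^{\tilde M}ds'/\tilde q$. For $s\ge\theta$ we have $\tilde X=\sqrt t\,m\sqrt{1-z}\,\Xi$ and $t\tilde u_t=t\tilde q\tilde X_t=\Psi$, where
\begin{gather*}
\Xi(\tau,z)=\int_0^1\big[y\,\Sigma(\tau,1-(1-z)y)\big]^{-1/2}dy,\\
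\Psi=m_\tau z+(1-z)\sqrt\Sigma\,(\partial_\tau+\tfrac12)(m\Xi).
\end{gather*}
Since $\tilde u_{xx}+f=\frac12(S+G)_s$, the equation $R=0$ for $s\ge\theta$ is equivalent to
\begin{equation}\label{inner}
\Sigma=\frac{t\,[G(\theta+m)-G(\theta+mz)]}{1-z}-\frac{2m}{1-z}\int_z^1\Psi\,dz' .
\end{equation}
For $s\le\theta$ we require, as in \eqref{r},
\begin{equation}\label{outer}
r_\tau=r^2(Q^2r_s)_s+\tfrac12(r-r^3),\qquad r_s(\tau,0)=0 .
\end{equation}
Given \eqref{inner}, the continuity of $S$ and $S_s$ at $s=\theta$ amounts to
\begin{equation}\label{match}
\Sigma(\tau,0)=\kappa^2r(\tau,\theta)^2,\qquad \kappa r_s(\tau,\theta)=(\partial_\tau+\tfrac12)\big(m\,\Xi(\tau,0)\big).
\end{equation}

Write $G(\theta+v)=v^{p+1}\hat a(v)$, where $\hat a$ is smooth and $\hat a(0)>0$. The first term on the right of \eqref{inner} equals
\[
(m/\epsilon)^{p+1}\,\frac{\hat a(m)-z^{p+1}\hat a(mz)}{1-z}.
\]
This is a smooth function of $m/\epsilon>0$ and $m\ge0$, with values in $C^2([0,1])$. The maps $\Sigma\mapsto\Xi$ (for positive $\Sigma$) and $\Psi\mapsto(1-z)^{-1}\int_z^1\Psi$ are also smooth in this space. So all terms can be expanded by Taylor's formula.

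\step{2}{Formal solution.}
We solve \eqref{inner}--\eqref{match} by formal series
\[
r=1+\sum_{j\ge1}\epsilon^jr_j,\qquad m=\epsilon\sum_{j\ge0}\epsilon^jm_j,\qquad \Sigma=\sum_{j\ge0}\epsilon^j\Sigma_j .
\]
The coefficients are polynomials in $\tau$, with values in $C^\infty([0,\theta])$, $\R$ and $C^2([0,1])$, respectively. At order zero,
\[
\hat a(0)m_0^{p+1}=\kappa^2,\qquad \Sigma_0=\kappa^2\frac{1-z^{p+1}}{1-z}>0 .
\]
Let $\mathcal Lv=v-(Q^2v_s)_s$. At order $j\ge1$, with dots standing for terms determined by lower orders, the equations are
\begin{gather*}
(\partial_\tau+\mathcal L-j\alpha)r_j=\cdots,\qquad \partial_sr_j(\tau,0)=0,\qquad \partial_sr_j(\tau,\theta)=\cdots,\\
\Sigma_j=(p+1)\frac{m_j}{m_0}\Sigma_0+\cdots,\qquad \Sigma_j(\tau,0)=2\kappa^2r_j(\tau,\theta)+\cdots .
\end{gather*}
In the first line we make the boundary data homogeneous by subtracting a multiple of $s^2$. With Neumann conditions, $\mathcal L$ is self-adjoint, has compact resolvent, and has least eigenvalue $1$. On the orthogonal complement of $\ker(\mathcal L-j\alpha)$ we solve by a Neumann series in $\partial_\tau$, which terminates on polynomials. On the kernel we integrate in $\tau$. This gives $r_j$, and the second line then gives $m_j$ and $\Sigma_j$. By induction, the coefficients are independent of $\tau$ if $j\alpha<1$, and have degree at most one if $j\alpha=1$.

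\step{3}{Truncation.}
Truncate the series at a high order. Then \eqref{inner}--\eqref{match} hold up to errors bounded by any prescribed negative power of $t$. The errors are measured in $C^2$ in $z$ or $s$, and their $\tau$-derivatives obey the same bounds. We remove the resulting jumps of $S$ and $S_s$ at $\theta$ by adding to $r$ a combination of $s^2$ and $s^3$, whose coefficients are again as small as we please.

For $s\ge\theta$, the bound on $R$ and $R_s$ follows by multiplying \eqref{inner} by $1-z$ and differentiating twice. For $s\le\theta$ it follows from \eqref{outer}, \eqref{NS} and the continuity of $R$ at $\theta$. Only fixed powers of $t$ are lost in these operations, so (i) holds if the order of truncation is high enough.

For $s\le\theta$ we have $t^2S_t\to-Q^2$ uniformly. For $s\ge\theta$, also uniformly,
\begin{align*}
t^2S_t&=\Big(\partial_\tau-1-\frac{m_\tau}mz\partial_z\Big)[(1-z)\Sigma]\\
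&\to(-1+\alpha z\partial_z)\,\kappa^2(1-z^{p+1})=-\kappa^2 .
\end{align*}
Moreover $|\partial_s^iS|\le Ct^{-1}\epsilon^{-i}$ for $i\le2$, and $\epsilon^{-2}\le t$. This gives (ii).

Next, $\Psi/\epsilon$ converges uniformly to a continuous function, which is positive at $z=0$ because $\alpha<1/2$. Also $tf(\theta+mz)\ge cz^p/\epsilon$. Hence $\lambda^2\tilde u_t+f\ge c\epsilon/t$ for $s\ge\theta$. For $s\le\theta$ we have $\tilde X_{ts}=\tilde q_t/\tilde q^2<0$, so $\tilde u_t\ge\tilde q\,\tilde X_t(t,\theta)\ge c\epsilon/t$. This proves (iii).

Finally, (iv) follows from Step 2 and the formula
\[
\tilde h=\sqrt t\,\Big(m\,\Xi(\tau,0)+\int_0^\theta\frac{ds}{Qr}\Big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
Put $\lambda_\pm(T)=(1\pm T^{-4})^{1/2}$. By Lemma \ref{approx}, $\tilde h'=(\mu\tilde q+R/\tilde q)|_{s=0}=O(t^{-1/2})$.

\step{1}{If $T$ is large and $t_1\ge0$, then neither of the inequalities
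\begin{equation}\label{no}
u(t_1,x)\ge\tilde u(T,\lambda_-(T)x),\qquad u(t_1,x)\le\tilde u(T,\lambda_+(T)x)
\end{equation}
holds for all $x\in\R$.}

Let $\lambda=\lambda_\pm(T)$ and $\hat u(t,x)=\tilde u(T+\lambda^4t,\lambda x)$, and let $\hat h$ be the right front of $\hat u$. Then
\begin{align*}
\hat u_t-\hat u_{xx}-f(\hat u)&=(\lambda^2-1)\big(\lambda^2\tilde u_t+f(\tilde u)\big)+\lambda^2R,\\
\hat h'+\mu\hat u_x(t,\hat h)&=\big(\lambda(\lambda^2-1)\mu\tilde q+\lambda^3R/\tilde q\big)\big|_{s=0}.
\end{align*}
By Lemma \ref{approx}, both right-hand sides have the sign of $\lambda-1$ for all $t\ge0$. So $\hat u$ is a lower solution of \eqref{p} if $\lambda=\lambda_-$, and an upper solution if $\lambda=\lambda_+$. But $tG(\max\hat u)\to\kappa^2/\lambda^4$, whereas $tG(M)\to\kappa^2$. Either inequality in \eqref{no} would therefore contradict the comparison principle.

\step{2}{Barriers for the slope.}
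Let $\varphi_\pm(t)$ solve $\varphi_\pm'=1\pm\varphi_\pm^{-2}$ with large initial values, so that $\varphi_\pm(t)=t+O(1)$. Set
\[
u^\pm(t,x)=\tilde u\big(\varphi_\pm,\lambda_\pm(\varphi_\pm)x\big).
\]
Omitting the signs, the squared slope of this function is $\lambda^2S(\varphi,s)$, and
\begin{align*}
\mathcal N[\lambda^2S(\varphi,\cdot)]={}&\lambda^2(\varphi'-1)S_t+\lambda^2\mathcal N[S]+(\lambda^2)'S\\
&+\lambda^2(1-\lambda^2)\big(SS_{ss}-\tfrac12S_s^2\big).
\end{align*}
By Lemma \ref{approx} and \eqref{NS}, the first term has sign $\mp$ and modulus at least $c\varphi^{-4}$, while the others are $O(\varphi^{-5})$. The boundary condition at $s=0$ holds exactly. Thus the slope of $u^-$ is an upper solution of \eqref{q}, and the slope of $u^+$ is a lower solution.

Fix a large $T$. By Lemma \ref{flat} we can choose $t_1$ so large that $u(t_1,\cdot)\prec\tilde u(T,\lambda_-(T)\,\cdot)$. Put $\varphi_-(t_1)=T$. Then choose $\varphi_+(t_1)$ so large that
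\begin{equation}\label{trap}
u^+(t,\cdot)\prec u(t,\cdot)\prec u^-(t,\cdot)
\end{equation}
at $t=t_1$. By Lemma \ref{comp}, \eqref{trap} persists until $M(t)$ meets the height of $u^+$ or $u^-$. All peaks are at $x=0$, so at such a time (O1) would give $u\le u^+$ or $u\ge u^-$, contrary to Step 1. Hence \eqref{trap} holds for all $t\ge t_1$.

\step{3}{Conclusion.}
Integrate $X_s=-1/q$ from $s=0$ and use \eqref{trap}. Since $\lambda_\pm=1+O(t^{-4})$ and $\tilde X=O(\sqrt t)$, we get
\begin{align*}
X(t,s)-h(t)&\ge\tilde X(\varphi_+,s)-\tilde h(\varphi_+)-Ct^{-7/2}&&\mbox{for }s\le\tilde M(\varphi_+),\\
X(t,s)-h(t)&\le\tilde X(\varphi_-,s)-\tilde h(\varphi_-)+Ct^{-7/2}&&\mbox{for }s\le M(t).
\end{align*}
Let $t$ be large. If $h(t)\ge\tilde h(\varphi_+)+t^{-3}$, the first line gives the first inequality of \eqref{no} at time $t$, with $T=\varphi_+(t)$. If $h(t)\le\tilde h(\varphi_-)-t^{-3}$, the second line gives the second one, with $T=\varphi_-(t)$. Both are impossible, so
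\[
\tilde h(\varphi_-(t))-t^{-3}<h(t)<\tilde h(\varphi_+(t))+t^{-3}.
\]
Thus $h=\tilde h+O(t^{-1/2})$. Lemma \ref{approx} (iv) and Theorem \ref{T2} (ii) now give \eqref{exp} for every transition solution. The values of $c_0$ and $c_1$ follow from \eqref{regular}, because $b(t)=\big[\frac{(p+1)\kappa^2}{2a(0)t}\big]^\alpha[1+o(1)]$. \qed

\end{document}
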